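\documentstyle[preprint,aps]{revtex}
\begin{document}
\title{Doping law for the infrared strengths of the vibrations in
C$_{60}^{n-}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The charge dependence of the strengths of the $T_{1u}$ vibrations of
C$_{60}^{n-}$ is derived in closed form, in a charged-phonon model
extended to include screening, electron correlation and the dynamic
Jahn-Teller effect. In self-consistent theory the dipole derivative is a
rational function of the orbital occupations, and the enhanced modes lie
above the quadratic doping law. Beyond the adiabatic approximation the
effective charge is an operator. For a large electronic gap the induced
strength is then proportional to
$n^2/2+5n-2S(S+1)-\langle{\bf L}^2\rangle/2$ instead of $4n^2/3$, so that
the ratio of charge $-6$ to charge $-1$ is 16 instead of 36. The model
also gives an exact relation between the strength and frequency of each
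line, with a sum rule independent of charge. Calibrated at $n=0$ and 1,
this relation gives the measured strength of the fourth mode at $n=6$
within a factor of 1.5.
\end{abstract}

\section{Introduction}

Infrared measurements on the alkali
fullerides\cite{Fu,Martin,Pichler} show that two of the four $T_{1u}$
vibrations of C$_{60}$ gain one to two orders of magnitude in strength as
the $t_{1u}$ shell is filled. The same two bands dominate a recent
gas-phase spectrum of C$_{60}^-$, measured in order to search for that
ion in a planetary nebula\cite{Giese}.

Rice and Choi\cite{Rice+Choi} traced the enhancement to virtual
$t_{1u}\to t_{1g}$ transitions, and predicted at weak coupling that it
grows as the square of the number $n$ of added electrons. Smith and
Bertsch\cite{Smith} calculated the strengths for $n=0$ to 6 in the local
density approximation (LDA). They found the enhancement but not the
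quadratic law, and had no formula to put in its place. Their fourth mode
at $n=6$ was also too weak by a factor of 3 to 5. Later density
functional work treated particular compounds, such as
K$_6$C$_{60}$\cite{Giannozzi} and statically distorted
Cs$_3$C$_{60}$\cite{Naghavi}. The most complete treatment of the
open-shell dynamics is that of Matsuda {\it et al.}\cite{Matsuda}, who
computed the vibronic line shape of C$_{60}^{3-}$. They took the
effective charge of the mode to be a constant, so that the summed dipole
strength is an input and is the same for every vibronic state.

In this paper we derive the dependence of the strength on the charge and
state of the ion. We first obtain a relation between strengths and
frequencies that holds to all orders in the couplings. We then evaluate
the strength in two limits: for a static distortion with arbitrary
screening, which is the setting of ref.~\onlinecite{Smith}, and for an
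arbitrary correlated vibronic state with a large gap. The second limit
gives a term that is absent both from the quadratic law and from a
constant-charge treatment. All results are analytic.

\section{Theory}

We set $\hbar=e=1$ and use mass-weighted coordinates. A mode with dipole
derivative $Z$ then has oscillator strength $f=m_eZ^2$, as in
ref.~\onlinecite{Smith}. Let $c_{a\sigma}$ and $\bar c_{a\sigma}$
($a=1,2,3$) annihilate electrons in the real $t_{1u}$ and $t_{1g}$
orbitals, which are separated by a gap $\Delta$. The product
$T_{1u}\otimes T_{1g}=A_u+T_{1u}+H_u$ contains $T_{1u}$ only once. An
electric field and a $T_{1u}$ displacement therefore couple the two
shells through the same vector,
\begin{equation}
X_a=B_a+B_a^\dagger,\qquad
B_a^\dagger=\sum_{lr\sigma}\epsilon_{alr}\,
\bar c^\dagger_{l\sigma}c_{r\sigma}.
\end{equation}
We take the Hamiltonian and the dipole operator to be
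\begin{eqnarray}
H&=&H_v+\sum_j\left(\frac12{\bf p}_j^2+\frac12\Omega_j^2{\bf q}_j^2
+g_j\,{\bf q}_j\cdot{\bf X}\right),\label{eq:H}\\
\vec\mu&=&d_0{\bf X}+\sum_j z_j{\bf q}_j .\label{eq:mu}
\end{eqnarray}
The index $j$ runs over the $T_{1u}$ normal modes of the neutral
molecule. These are the four vibrations together with any number of
electronic dipole modes, which represent the response of the other 240
valence electrons. The term $H_v$ is any Hamiltonian that commutes with
the ${\bf q}_j$ and ${\bf p}_j$. It contains the gap, the Coulomb
interaction in the two shells, the other vibrations with their
Jahn-Teller couplings, and any crystal field.

The model makes two physical assumptions. The core responds
harmonically, with parameters independent of $n$, and the added electrons
act on its $T_{1u}$ coordinates only through ${\bf X}$. The second
assumption is relaxed in equation (\ref{eq:general}) below.

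We begin with the exact relation. Let $|i\rangle$ and $|k\rangle$ be
eigenstates of $H$, with $\omega=E_k-E_i$. Taking the matrix element of
$[H,[H,{\bf q}_j]]=\Omega_j^2{\bf q}_j+g_j{\bf X}$ gives
\begin{equation}
(\omega^2-\Omega_j^2)\langle k|{\bf q}_j|i\rangle
=g_j\langle k|{\bf X}|i\rangle .
\label{eq:eom}
\end{equation}
We single out one vibration with $g\ne0$, and write its quantities
${\bf q},\Omega,g,z$ without an index. For $\omega$ different from the
other $\Omega_j$, equation (\ref{eq:eom}) eliminates the other
coordinates from the dipole:
\begin{equation}
\langle k|\vec\mu|i\rangle=\langle k|\,z{\bf q}+d(\omega){\bf X}\,|i\rangle,
\qquad
d(\omega)=d_0+{\sum_j}'\frac{z_jg_j}{\omega^2-\Omega_j^2}.
\label{eq:dress}
\end{equation}
One more use of equation (\ref{eq:eom}) eliminates ${\bf X}$. The
oscillator strength of the line,
$f_k=\frac23m_e\omega|\langle k|\vec\mu|i\rangle|^2$, is thus
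\begin{equation}
f_k=m_e\,w_k\,Z(\omega)^2,\qquad
Z(\omega)=z+\frac{d(\omega)}{g}\,(\omega^2-\Omega^2),
\label{eq:line}
\end{equation}
where $w_k=\frac23\omega|\langle k|{\bf q}|i\rangle|^2$ is the share of
the vibration in that line. The identity $[q_a,[H,q_a]]=1$ gives
$\sum_kw_k=1$, and hence
\begin{equation}
\sum_k\frac{f_k}{Z(\omega_k)^2}=m_e .
\label{eq:sumrule}
\end{equation}
Downward transitions count with negative sign. A line that falls on a
zero or pole of $Z$ is understood to contribute $m_ew_k$.

The function $Z(\omega)$ contains no reference to $n$, to $H_v$ or to the
initial state. Equations (\ref{eq:line}) and (\ref{eq:sumrule}) therefore
hold with the same function for every charge, interaction strength and
temperature. The large cancelling contributions of the core electrons,
noted in ref.~\onlinecite{Smith}, are all contained in $z$, $g$ and
$d(\omega)$. Equations of motion like (\ref{eq:eom}) are familiar from
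the Holstein model\cite{Hewson}, and the link between intensity and
softening is known for nondegenerate charge-transfer
systems\cite{Rice,Painelli}. Here it applies to each line of a vibronic
multiplet separately.

From now on we treat $d(\omega)$ as a constant $d$ across one vibrational
band. Suppose the band carries total weight $w$, and that
$y=\omega^2-\Omega^2$ has mean $\bar y$ and variance $\sigma^2$ with
respect to the weights $w_k/w$. Summing equation (\ref{eq:line}) gives
\begin{equation}
f=m_ew\left[\left(z+\frac dg\,\bar y\right)^2
+\frac{d^2}{g^2}\,\sigma^2\right].
\label{eq:band}
\end{equation}
The quadratic law requires $\bar y\propto n$ and $\sigma=0$. Screening
spoils the first condition, and orbital degeneracy spoils the second.

We consider screening first, using the frozen-phonon Kohn-Sham
approach. The three $t_{1u}$ orbitals, in any orthonormal frame, have
fixed occupations $0\le\rho_a\le2$. We split the independent-particle
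response as $\chi_t+\chi_c$, where $\chi_t$ contains the
$t_{1u}\to t_{1g}$ transitions and $\chi_c$ all the others, as in
constrained screening methods\cite{Aryasetiawan,Nomura}. The induced
density obeys $\delta\rho=-(\chi_t+\chi_c)(v+{\cal K}\,\delta\rho)$, where
$v$ is the perturbation and ${\cal K}$ is the Hartree plus
exchange-correlation kernel. With $\varepsilon=1+{\cal K}\chi_c$ this is
equivalent to
\begin{equation}
\delta\rho_t=-\chi_t\,\varepsilon^{-1}(v+{\cal K}\,\delta\rho_t),\qquad
\delta\rho=-\chi_c\,\varepsilon^{-1}v+(\varepsilon^{-1})^T\delta\rho_t .
\label{eq:split}
\end{equation}
In keeping with the model, we neglect the changes of $\chi_c$, ${\cal K}$,
$\Delta$ and the orbitals with charge and Jahn-Teller distortion. The
screened perturbation is then $g\,{\bf q}\cdot{\bf X}$, and the dipole is
$z{\bf q}+d\langle{\bf X}\rangle$, with the static values of the
constants. By Schur's lemma the screened kernel $\varepsilon^{-1}{\cal K}$
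acts on the transition densities as one constant in each representation.
We call these $\kappa$ for $T_{1u}$ and $\kappa'$ for $H_u$. The $A_u$
density is not excited.

Put $x_{lr}=\sum_\sigma(\bar c^\dagger_{l\sigma}c_{r\sigma}+{\rm h.c.})$. A
displacement along axis 3 excites only $X_3=x_{12}-x_{21}$ and the $H_u$
component $Y_3=x_{12}+x_{21}$. The self-consistent perturbation is
$sX_3+tY_3$, with $s=gq+\kappa\langle X_3\rangle$ and
$t=\kappa'\langle Y_3\rangle$. First-order perturbation theory gives
\begin{equation}
\langle x_{12}\rangle=-\frac{2\rho_2}{\Delta}(t+s),\qquad
\langle x_{21}\rangle=-\frac{2\rho_1}{\Delta}(t-s).
\label{eq:x12}
\end{equation}
Define $\eta=2\kappa/\Delta$, $\eta'=2\kappa'/\Delta$ and
$\nu_3=\rho_1+\rho_2$. Eliminating $t$ from equation (\ref{eq:x12}) gives
$\langle X_3\rangle=-2s\tilde\nu_3/\Delta$, with $\tilde\nu_3$ as written
below. Eliminating $s$ then gives the dipole derivative and the
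frozen-phonon frequency:
\begin{equation}
Z_3=z+\zeta_0\phi_3,\qquad
\omega_3^2=\Omega^2-\frac{2g^2}{\Delta}\phi_3,\qquad
\zeta_0=-\frac{2gd}{\Delta},
\label{eq:KS}
\end{equation}
\begin{equation}
\phi_3=\frac{\tilde\nu_3}{1+\eta\tilde\nu_3},\qquad
\tilde\nu_3=\nu_3-\frac{\eta'(\rho_1-\rho_2)^2}{1+\eta'\nu_3}.
\label{eq:phi}
\end{equation}
The other axes follow by permutation, and the strength is
$f=\frac13m_e\sum_aZ_a^2$.

If $z$ and $\zeta_0$ have opposite signs, the strength falls with doping
as long as $|\zeta_0|\phi_a<2|z|$. A fall of this kind was found in the
LDA for the first and third modes. For a mode that is enhanced from the
start we may take $z\ge0$ and $\zeta_0>0$. We also assume
$0\le\eta'\le\eta$, meaning that the repulsion is strongest in the dipole
channel. Now $\phi_3$ decreases with $\eta'$, and at $\eta'=\eta$ the two
equations (\ref{eq:x12}) decouple. Therefore
\begin{equation}
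\phi_3\ge\frac{\rho_1}{1+2\eta\rho_1}+\frac{\rho_2}{1+2\eta\rho_2}
\ge\frac{\nu_3}{1+4\eta},
\end{equation}
with equality for the empty and filled shells. The three numbers
$\nu_a=n-\rho_a$ have mean $2n/3$. Squaring $Z_a$ and averaging, we find
for the strength $f(n)$ at charge $-n$
\begin{equation}
f(n)\ge\left(\sqrt{f(0)}+\frac n6R\right)^2
+\frac{R^2}{48}\sum_a\left(\rho_a-\frac n3\right)^2,
\qquad R=\sqrt{f(6)}-\sqrt{f(0)} .
\label{eq:bound}
\end{equation}
The first term is the quadratic law drawn through the two closed shells.

The low-spin Jahn-Teller minima\cite{Auerbach} for $n=1,\ldots,5$ have
occupations $(100)$, $(200)$, $(210)$, $(220)$ and $(221)$. The second
term of equation (\ref{eq:bound}) is positive for each of them, so the
quadratic law fails for every open shell, at any strength of screening.
Equality holds in (\ref{eq:bound}) when $\eta=0$. If also $z=0$, the
strengths are in the ratios $2:8:14:24:34:48$ for $n=1,\ldots,6$, which
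is $n(n+2)$ for even $n$ and one less for odd $n$.

The real ion does not have fixed occupations, since the distortion
pseudorotates and the exchange interaction mixes configurations. We
therefore return to the quantum problem, and write
\begin{equation}
H=H_0+g\,{\bf q}\cdot{\bf X}+W,\qquad
H_0=\Delta\bar n+\Omega\,{\bf A}^\dagger\cdot{\bf A},\qquad
{\bf q}=\frac{{\bf A}+{\bf A}^\dagger}{\sqrt{2\Omega}} .
\end{equation}
Here $\bar n$ counts the $t_{1g}$ electrons and $W$ contains everything
else. By equation (\ref{eq:dress}) the dipole is $z{\bf q}+d{\bf X}$.

Let $\Gamma$ be the energy scale of the terms in $W$ that do not commute
with ${\bf B}$, such as the Jahn-Teller, exchange and screening
interactions. We work to leading order in $\Gamma/(\Delta-\Omega)$ and in
the fractional softening of the mode. The ratios of the Jahn-Teller
energy, the exchange energy, the $H_g$ frequencies and the temperature to
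one another are arbitrary.

The linear coupling is removed by a canonical
transformation\cite{Schrieffer} $e^GHe^{-G}$, with
\begin{equation}
G=\frac{g}{\sqrt{2\Omega}}\left(
\frac{{\bf A}^\dagger\cdot{\bf B}^\dagger}{\Delta+\Omega}
+\frac{{\bf A}\cdot{\bf B}^\dagger}{\Delta-\Omega}-{\rm h.c.}\right),
\end{equation}
which satisfies $[H_0,G]=g\,{\bf q}\cdot{\bf X}$. The remaining coupling
$[G,W]$ is smaller by a factor $\Gamma/(\Delta-\Omega)$. In the space
$\bar n=0$ the transformed dipole is $zq_a+d[G,X_a]$. Its part that
creates a vibrational quantum is
$\sum_b\hat Z_{ab}A_b^\dagger/\sqrt{2\Omega}$, with
\begin{equation}
\hat Z_{ab}=z\delta_{ab}-gd\left(\frac{B_bB_a^\dagger}{\Delta-\Omega}
+\frac{B_aB_b^\dagger}{\Delta+\Omega}\right).
\end{equation}
In the same space, contracting the two $\epsilon$ symbols gives
$B_aB_b^\dagger=n\delta_{ab}-E_{ba}$, where
$E_{ab}=\sum_\sigma c^\dagger_{a\sigma}c_{b\sigma}$. We decompose this
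operator as
\begin{equation}
E_{ab}=\frac n3\delta_{ab}+Q_{ab}+\frac i2\sum_l\epsilon_{abl}L_l .
\label{eq:E}
\end{equation}
The quadrupole $Q$ is symmetric and traceless, and ${\bf L}$ is the
orbital angular momentum of the shell regarded as a $p$ shell. With
$\zeta=-2gd\Delta/(\Delta^2-\Omega^2)$ the effective charge becomes
\begin{equation}
\hat Z_{ab}=\left(z+\frac23\zeta n\right)\delta_{ab}-\zeta Q_{ab}
-\frac{i\zeta\Omega}{2\Delta}\sum_l\epsilon_{abl}L_l .
\label{eq:Zop}
\end{equation}
That orbital degeneracy makes the vibrational transition moment depend on
the electronic state was recognized by Child and
Longuet-Higgins\cite{Child}. Equation (\ref{eq:Zop}) fixes this
dependence for all fillings in terms of the one constant $\zeta$.

We define the band strength as
$f=\frac23m_e\Omega\sum_k|\langle k|\vec\mu|i\rangle|^2$. The vibration is
initially unexcited, and the sum runs over all final states with one
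quantum of it, including the Jahn-Teller sidebands. The terms of order
$g^2$ that split the band mix these final states unitarily, and so do not
change the sum. Completeness then gives
$f=\frac13m_e\sum_{ab}\langle\hat Z_{ab}^\dagger\hat Z_{ab}\rangle$.

The three terms of equation (\ref{eq:Zop}) have no cross terms in this
sum. The square of the quadrupole, $Q^2=\sum_{ab}Q_{ab}Q_{ab}$, is shown
in Appendix A to be
\begin{equation}
Q^2=\frac56n(6-n)-2{\bf S}^2-\frac12{\bf L}^2 ,
\label{eq:casimir}
\end{equation}
where ${\bf S}$ is the total spin. The doping law follows:
\begin{equation}
\frac{f}{m_e}=\left(z+\frac23\zeta n\right)^2
+\frac{\zeta^2}{3}\left[\frac56n(6-n)-2S(S+1)
-\frac12\left(1-\frac{\Omega^2}{\Delta^2}\right)
\langle{\bf L}^2\rangle\right].
\label{eq:law}
\end{equation}
The vibronic wave function enters only through the one number
$\langle{\bf L}^2\rangle$, and no Jahn-Teller problem has to be solved to
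obtain the form of the law.

For $\Omega\ll\Delta$, and when the strength of the neutral molecule is
negligible, equation (\ref{eq:law}) reduces to $f=\frac13m_e\zeta^2C$
with
\begin{equation}
C=\frac12n^2+5n-2S(S+1)-\frac12\langle{\bf L}^2\rangle .
\label{eq:C}
\end{equation}
The values are listed in Table \ref{table1}. For $n=1$ and 5 there is
only one term, so the result is independent of the Jahn-Teller coupling
and of temperature. The monoanion is $9/4$ times as strong as the
quadratic law allows, and $f(6)/f(1)=16$. For any low-spin state with
$n=2$, 3 or 4, $C$ lies in the interval $[9,12]$, $[15,17]$ or $[25,28]$,
respectively. Since $Q^2\ge0$, the quadratic law is a lower bound. It is
attained only where $Q^2$ vanishes, which is for the two closed shells
and the $^4S$ term of the trianion.

The structure of this result survives when all the molecular orbitals are
included. Treat the electrons as independent in the virtual transitions,
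and let $\Omega$ be small compared with all the gaps. The dipole
derivative is then a constant from the filled shells plus a one-body
operator in the $t_{1u}$ shell. This operator transforms as
$A_g+T_{1g}+H_g$, and the only spin-independent one-body operators of
these symmetries are $n$, ${\bf L}$ and $Q$. Time reversal excludes
${\bf L}$. Thus $\hat Z_{ab}=(z+\zeta_1n)\delta_{ab}-\zeta_2Q_{ab}$, and
\begin{equation}
\frac f{m_e}=(z+\zeta_1n)^2+\frac{\zeta_2^2}{3}\langle Q^2\rangle .
\label{eq:general}
\end{equation}
Transitions to higher shells, and the blocking of transitions from lower
ones, only change the two constants. Dominance of the $t_{1g}$ channel is
the special case $\zeta_2=\frac32\zeta_1$.

Equation (\ref{eq:Zop}) also shows where the extra strength appears. We
take $\Omega\ll\Delta$ and suppose that the vibronic levels are
resolved. The line that leaves the vibronic level unchanged is governed
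by the projection of $Q$ on that level. For a nondegenerate level the
projection vanishes, so this line obeys the quadratic law and all of the
excess lies in sidebands. For a $T_1$ level with Ham reduction
factor\cite{Ham} $\gamma$, the line gains $\frac59m_e\zeta^2\gamma^2$.

The mean position of the band is fixed as well. Let the Jahn-Teller
coupling $V_{JT}$ be linear in $Q$, with any number of modes, and write
the Hund's rule interaction as $JQ^2$ plus a function of $n$. Apart from
the softening, the first moment of the strength distribution about
$\Omega$ is
\begin{equation}
M_1=\frac{m_e\zeta^2}{6}
\left\langle-3V_{JT}+J(5{\bf L}^2-6Q^2)\right\rangle ,
\label{eq:moment}
\end{equation}
as derived in Appendix A. The summed oscillator strength, with each line
weighted by its own frequency, is $f+M_1/\Omega$. For C$_{60}^-$ the
exchange term vanishes. With $z=0$ the centroid then lies
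$-\frac12\langle V_{JT}\rangle$ above the vibration, so that it measures
the Jahn-Teller coupling energy. Some of the sidebands are far from the
main line, and a measurement confined to the main line should not be
compared with the full value of $C$.

Table \ref{table2} compares the exact relation with the data of Martin
{\it et al.}\cite{Martin}, treated as described in Appendix B. We regard
each band as a single line with $w=1$, so that equation (\ref{eq:band})
makes $\sqrt f$ linear in $\omega^2$. The two constants of this straight
line are fixed at $n=0$ and 1, and the remaining strengths follow from
the measured frequencies. For the fourth mode at $n=6$ the result is low
by a factor of 1.5. The quadratic law, fixed at the same two points, is
high by a factor of 3.3. The LDA was low by a factor of 3 to 5, although
it had no fitted constants. At $n=3$ the relation agrees with the
potassium compound and is twice the value for the rubidium compound.

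The frequencies themselves show the saturation expected from equation
(\ref{eq:KS}). With equal occupations, $\nu_a=2n/3$, the fourth-mode
frequencies at $n=0$, 1 and 6 give $\eta=0.60$. The $n=3$ line is then
placed at 1360 cm$^{-1}$, against the observed 1363 to 1369 cm$^{-1}$.
Linear interpolation between the closed shells gives 1385 cm$^{-1}$. This
$\eta$ is only an effective value, since it also absorbs any change of
$g$ and $\Delta$ with charge.

The comparison is not decisive. If the quadratic law is instead fixed at
$n=0$ and 6, it fits the fourth mode at $n=3$ and is low by a factor of
2.3 at $n=1$. For the second mode our relation is low by a factor of 2.4
at $n=6$, where the quadratic law does well, although the calibration
there rests on a shift of only 3 cm$^{-1}$. Finally, the three components
of the fourth mode in K$_4$C$_{60}$ have equal strengths within sizable
errors\cite{Klupp}. With equal weights $w_k$, equation (\ref{eq:line})
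would make the lowest about twice as strong as the highest. Mixing with
nearby $H_u$ and $G_u$ modes\cite{Matsuda} could make the weights unequal,
but we have not shown that it accounts for this.

\section{Conclusion}

The charged-phonon mechanism does not imply a quadratic doping law, and
the failure of that law in the LDA has a simple counterpart in the
model. Self-consistent screening makes the dipole derivative saturate,
and unequal occupation of the $t_{1u}$ orbitals adds a positive term.
Both effects are contained in equations (\ref{eq:KS}) and (\ref{eq:phi}),
and both put an enhanced mode above the quadratic law. In the correlated
ion the added term is proportional to $\langle Q^2\rangle$, the same
operator that gives the Hund's rule energy. This leads to equation
(\ref{eq:law}), which covers every charge and vibronic state with two
constants per mode.

Only equations (\ref{eq:line}) and (\ref{eq:sumrule}) are exact to all
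orders in the model. Equation (\ref{eq:KS}) neglects orbital
fluctuations, equation (\ref{eq:law}) is the leading term for a large
gap, and we have no closed form that keeps both strong screening and
these fluctuations. With $\Delta$ near 1 eV the corrections to equation
(\ref{eq:law}) may be substantial for the higher charges. We have also
not computed the constants from first principles. The cleanest test would
be an absolute spectrum of isolated C$_{60}^-$, for which the added term
is relatively largest and there is no interaction between added
electrons.

\appendix
\section{Operator identities}

Let $F_{\sigma\tau}=\sum_ac^\dagger_{a\sigma}c_{a\tau}$, and let
$P=\sum c^\dagger_{a\sigma}c^\dagger_{b\tau}c_{b\sigma}c_{a\tau}$, summed
over all indices. Normal ordering gives
\begin{equation}
\sum_{ab}E_{ab}E_{ba}=3n-P,\qquad
\sum_{\sigma\tau}F_{\sigma\tau}F_{\tau\sigma}=2n+P .
\end{equation}
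The first sum equals $\frac13n^2+Q^2+\frac12{\bf L}^2$ by equation
(\ref{eq:E}), and the second equals $\frac12n^2+2{\bf S}^2$. Adding them
eliminates $P$ and gives equation (\ref{eq:casimir}). This is the
standard Casimir identity behind the term energies of a threefold
shell\cite{Georges}.

For the first moment we drop the last term of equation (\ref{eq:Zop}), so
that $\hat Z_{ab}$ is Hermitian. In an eigenstate of $W$ we then have
\begin{equation}
M_1=\frac{m_e}{3}\sum_{ab}\langle\hat Z_{ab}(W-E_i)\hat Z_{ab}\rangle
=-\frac{m_e\zeta^2}{6}\langle{\cal D}W\rangle,\qquad
{\cal D}T\equiv\sum_{ab}[Q_{ab},[Q_{ab},T]] .
\end{equation}
The commutators $[E_{ab},E_{lr}]=\delta_{bl}E_{ar}-\delta_{ar}E_{lb}$
give $\sum_{ab}[E_{ab},[E_{ba},T]]=6T$ for any traceless combination $T$
of the $E_{lr}$. By equation (\ref{eq:E}) the left side is also
${\cal D}T+\frac12\sum_l[L_l,[L_l,T]]$. For a tensor of rank $\ell$ the
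last sum is $\ell(\ell+1)T$. Hence ${\cal D}Q_{ab}=3Q_{ab}$ and
${\cal D}L_l=5L_l$, and in particular ${\cal D}V_{JT}=3V_{JT}$.

For the exchange term the product rule gives
\begin{equation}
{\cal D}{\bf L}^2=10{\bf L}^2+2\sum_{abl}[Q_{ab},L_l]^2
=10{\bf L}^2-12Q^2 ,
\end{equation}
where the last step uses the fact that $Q$ has rank 2. Since $Q$ commutes
with $n$ and ${\bf S}$, equation (\ref{eq:casimir}) gives
${\cal D}Q^2=6Q^2-5{\bf L}^2$. The free oscillator energies commute with
$Q$, and equation (\ref{eq:moment}) follows.

\section{Treatment of the measured strengths}

Reference \onlinecite{Martin} lists a frequency $\omega$ and a strength
${\cal S}=\omega_p^2/\omega^2$ for each line. The phases labeled there as
3 and 4 were later identified as $n=1$ and 3\cite{Martin2}, and we use
the later labels. The molecular strength is proportional to $\omega_p^2$,
with a factor that depends on the density and refractive
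index\cite{Smith}. We take this factor to be the same in all phases, and
make no correction for the coexistence of phases in the films. Both are
sources of error in Table \ref{table2}.

With $\omega(n)$ the measured frequency, equation (\ref{eq:band}) becomes
\begin{equation}
\omega_p(n)=\omega_p(0)+[\omega_p(1)-\omega_p(0)]\,
\frac{\omega(0)^2-\omega(n)^2}{\omega(0)^2-\omega(1)^2}.
\label{eq:test}
\end{equation}
We have assumed that the dipole derivative does not change sign between
$n=0$ and 1. The quadratic law replaces the last fraction by $n$. The
calibration values $\omega_p(0)$ and $\omega_p(1)$ are 45.2 and 152.6
cm$^{-1}$ for the fourth mode, and 51.5 and 79.0 cm$^{-1}$ for the
second. The first and third modes have no entry at $n=1$ and cannot be
tested in this way.

\begin{table}
\caption{Induced strengths in units of $m_e\zeta^2/3$, for $z=0$,
$\Omega\ll\Delta$ and no screening. The static values refer to the
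low-spin Jahn-Teller minima. For a vibronic state, $C$ is the average over
the terms that it contains.}
\begin{tabular}{ccccc}
$n$ & Quadratic law & Static distortion & Terms & $C$, equation
(\protect\ref{eq:C})\\
\tableline
1 & 4/3 & 2 & $^2P$ & 3\\
2 & 16/3 & 8 & $^1S$, $^1D$, $^3P$ & 12, 9, 7\\
3 & 12 & 14 & $^2P$, $^2D$, $^4S$ & 17, 15, 12\\
4 & 64/3 & 24 & $^1S$, $^1D$, $^3P$ & 28, 25, 23\\
5 & 100/3 & 34 & $^2P$ & 35\\
6 & 48 & 48 & $^1S$ & 48\\
\end{tabular}
\label{table1}
\end{table}

\begin{table}
\caption{Strengths ${\cal S}$ of the two enhanced modes. Frequencies and
measured strengths are from ref.~\protect\onlinecite{Martin}. Both
formulas are fixed at $n=0$ and 1.}
\begin{tabular}{cccccc}
Mode & $n$ & $\omega$ (cm$^{-1}$) & Measured & Equation
(\protect\ref{eq:test}) & Quadratic law\\
\tableline
$T_{1u}(4)$ & 0 & 1428 & 0.001 & input & input\\
 & 1 & 1393 & 0.012 & input & input\\
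 & 3 (K) & 1369 & 0.028 & 0.027 & 0.072\\
 & 3 (Rb) & 1363 & 0.016 & 0.032 & 0.073\\
 & 6 & 1340 & 0.08 & 0.054 & 0.265\\
$T_{1u}(2)$ & 0 & 576 & 0.008 & input & input\\
 & 1 & 573 & 0.019 & input & input\\
 & 3 & 570 & 0.022 & 0.035 & 0.055\\
 & 6 & 565 & 0.17 & 0.072 & 0.147\\
\end{tabular}
\label{table2}
\end{table}

\end{document}
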